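\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\sg}{\nabla^{\rm s}}
\newcommand{\Lb}{L^2_{\rm bend}}
\newcommand{\Ls}{L^2_{\rm stretch}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}

\title{\sc Norm-resolvent estimates for thin periodic elastic rods from one energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
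\maketitle

\begin{abstract}
We give a short proof of the $L^2\to L^2$ norm-resolvent estimates of Cherednichenko, Vel\v{c}i\'c and \v{Z}ubrini\'c for thin periodically heterogeneous elastic rods. It covers all their scalings of the spectrum and of the loads, with and without material symmetries. The proof consists of a Korn-type inequality and one energy estimate, both valid for every quasimomentum. It uses no spectral analysis, no contour integrals and no cell problem beyond the first. The same energy estimate yields $L^2\to H^1$ and higher-order $L^2\to L^2$ approximations with explicit correctors.
\end{abstract}

\section{Introduction}

This paper concerns linear elasticity on an infinite rod of thickness $\eps$ whose material coefficients are $\eps$-periodic along the axis. Cherednichenko, Vel\v{c}i\'c and \v{Z}ubrini\'c \cite{CVZ} approximated the resolvent of this problem, in the operator norm, by means of a one-dimensional homogenised operator. That operator is of order four in the bending variables and of order two in the twisting and stretching variables, and this mixture of orders is the main difficulty. Our aim is a short, self-contained proof of their principal result \cite[Theorem 2.2]{CVZ} in its full generality. A few more lines give versions of their two higher-precision theorems. Remarks \ref{rem_H1} and \ref{rem_high} say exactly how these versions differ from the originals; in particular, one of the $L^2\to H^1$ bounds of \cite{CVZ} needs a correction.

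Order-sharp operator estimates in periodic homogenisation originate in the spectral approach of Birman and Suslina \cite{BS1,BS2}. Zhikov and Pastukhova \cite{ZP} obtained such estimates from the residual of a smoothed first-order approximation. Arguments that use the Gelfand transform but avoid perturbation theory for eigenvalues were developed by Senik \cite{Senik}, by Cooper and Waurick \cite{CW}, and by Cooper, Kamotski and Smyshlyaev \cite{CKS}.

For periodic rods, asymptotic expansions with errors depending on the regularity of the loads are classical, see \cite{Panasenko}. Estimates uniform in the loads were proved for plates by Cherednichenko and Vel\v{c}i\'c \cite{CV}, by expanding in the quasimomentum. Their method was adapted to rods in \cite{CVZ} and to elasticity in the whole space by Lim and \v{Z}ubrini\'c \cite{LZ}. We know of no proof of the rod estimates other than that of \cite{CVZ}.

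Section \ref{sec_setting} states the results and describes the method. Section \ref{sec_aux} contains the Korn-type inequality and the apriori bounds, and Section \ref{sec_energy} contains the energy estimate. The theorems are deduced in Section \ref{sec_proofs}. The Appendix gives a counterexample and states the classical facts on which we rely.

All function spaces are complex; the operators in the theorems are real, so this does not affect their norms. We write $\widehat a=(a_1,a_2)$ for the first two components of a vector $a$. The standard basis of $\C^3$ is $e_1,e_2,e_3$, and $P_i$ is the orthogonal projection onto $\C e_i$. Constants $C,c>0$ depend only on the cross-section $\omega$ and the ellipticity constant $\nu$ introduced below. Statement numbers in \cite{CVZ} refer to the arXiv text.

\section{Setting and main results}\label{sec_setting}

\subsection{The heterogeneous rod}

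Let $\omega\subset\R^2$ be a bounded Lipschitz domain, normalised so that
\begin{equation}\label{moments}
|\omega|=1,\qquad \int_\omega x_1=\int_\omega x_2=\int_\omega x_1x_2=0.
\end{equation}
Let $\A\in L^\infty(\R;\R^{3\times3\times3\times3})$ be $1$-periodic, with $\A_{ijkl}=\A_{jikl}=\A_{klij}$ and
\[
\nu|\xi|^2\le\A(y)\xi:\xi\le\nu^{-1}|\xi|^2\qquad\text{for a.e. $y$ and all real symmetric $\xi$},
\]
where $\nu>0$. After rescaling the cross-section, the rod is described by the self-adjoint operator $\mathcal A_\eps$ in $L^2(\omega\times\R;\C^3)$ with the form
\[
\int_{\omega\times\R}\A(x_3/\eps)\sym\nabla_\eps u:\overline{\sym\nabla_\eps v},\qquad u,v\in H^1(\omega\times\R;\C^3),\qquad \nabla_\eps=(\eps^{-1}\partial_1,\eps^{-1}\partial_2,\partial_3).
\]
Some of the estimates require the following symmetries.

\begin{assumption}\label{ass}
One has $\omega=-\omega$, and $\A_{ijk3}=\A_{i333}=0$ for $i,j,k\in\{1,2\}$.
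\end{assumption}

Under this assumption, $\Lb$ denotes the space of fields with $\widehat u$ even and $u_3$ odd in $\widehat x$. Its orthogonal complement $\Ls$ consists of the fields with $\widehat u$ odd and $u_3$ even.

\subsection{Homogenised operators}

Put $Y=(-1/2,1/2)$ and $Q=\omega\times Y$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(Q)$, the former being linear in its first argument. Let $H^1_\#$ be the space of $y$-periodic fields in $H^1(Q;\C^3)$, and let
\[
H=\Bigl\{v\in H^1_\#:\ \int_Qv=0,\ \int_Q(x_2v_1-x_1v_2)=0\Bigr\}.
\]
For $a\in\C^3$ and $k\in\C^4$ set
\[
Xa=\sym(a\otimes e_3),\qquad Jk=X\,(x_2k_3,\ -x_1k_3,\ k_4-x_1k_1-x_2k_2)^\top .
\]
The cell corrector $Nk\in H$, its stress $\Sigma k$ and the homogenised matrix $\A^{\rm rod}$ are defined by
\begin{equation}\label{cell}
\Sigma k=\A(Jk+\sym\nabla Nk),\qquad
\langle\Sigma k,\,Jl+\sym\nabla v\rangle=\A^{\rm rod}k\cdot\overline l\qquad\forall\, l\in\C^4,\ v\in H^1_\#.
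\end{equation}
Taking $l=0$ gives the cell problem, and taking $v=0$ defines $\A^{\rm rod}$. We check in Section \ref{sec_korn} that $N$ is well defined and that $\A^{\rm rod}$ is real, symmetric and positive definite. Its upper and lower diagonal $2\times2$ blocks are denoted by $\A^{\rm bend}$ and $\A^{\rm stretch}$.

With $\mathcal D_\eps=\diag(\eps\partial_3^2,\eps\partial_3^2,\partial_3,\partial_3)$, the homogenised operators are the following self-adjoint Fourier multipliers on $\R$:
\[
\mathcal A^{\rm rod}_\eps=\mathcal D_\eps^*\A^{\rm rod}\mathcal D_\eps,\qquad
\mathcal A^{\rm bend}=\A^{\rm bend}\partial_3^4,\qquad
\mathcal A^{\rm stretch}=-\A^{\rm stretch}\partial_3^2 .
\]
The loads enter through
\[
\mathcal M^{\rm bend}_\eps f=\int_\omega\bigl(\widehat f+\eps\,\widehat x\,\partial_3f_3\bigr),\qquad
\mathcal M^{\rm stretch}f=\int_\omega\begin{bmatrix}x_2f_1-x_1f_2\\ f_3\end{bmatrix},\qquad
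\mathcal M^{\rm rod}_\eps=\begin{bmatrix}\mathcal M^{\rm bend}_\eps\\ \mathcal M^{\rm stretch}\end{bmatrix}.
\]
The formal adjoint of $\mathcal M^{\rm rod}_\eps$ is the Bernoulli--Navier ansatz\footnote{In \cite[Section 2.3]{CVZ} the term $\eps\widehat x\partial_3f_3$ is printed with a minus sign. This is a misprint: both the adjoint formula in Remark 2.1 there and the fibre operator of Section 4.1 there, with which the proofs are carried out, require the plus sign.}
\[
(\mathcal M^{\rm rod}_\eps)^*m=\bigl(m_1+x_2m_3,\ \ m_2-x_1m_3,\ \ m_4-\eps\,\partial_3(x_1m_1+x_2m_2)\bigr)^\top .
\]
The mass matrices are $\mathfrak C^{\rm stretch}=\diag\bigl(\int_\omega|\widehat x|^2,1\bigr)$ and $\mathfrak C=\diag(1,1,\mathfrak C^{\rm stretch})$.

\subsection{Main results}

Let $\gamma>-2$ and $\delta\ge0$ be the exponents scaling the spectrum and the loads. We abbreviate
\[
\tau=\eps^{(\gamma+2)/4},\qquad \tau_1=\tau_2=\tau,\quad\tau_3=\tau^2,\qquad
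\kappa=\max\{\tau\eps^{-\delta},1\},\qquad S=\diag(1,1,\eps^{-\delta}).
\]
The smoothing operator $\Xi_\eps$ is the Fourier cut-off to the modes ${\rm e}^{\ii\theta x_3}$ with $|\theta|\le\pi/\eps$. We compare $\mathcal R_\eps=(\eps^{-\gamma}\mathcal A_\eps+I)^{-1}$ with
\begin{align*}
\mathcal R^{\rm rod}_\eps&=(\mathcal M^{\rm rod}_\eps)^*\mathcal G_\eps,\qquad\text{where}\quad
\mathcal G_\eps=(\eps^{-\gamma}\mathcal A^{\rm rod}_\eps+\mathfrak C)^{-1}\mathcal M^{\rm rod}_\eps\Xi_\eps,\\
\mathcal R^{\rm stretch}_\eps&=(\mathcal M^{\rm stretch})^*(\eps^{-\gamma}\mathcal A^{\rm stretch}+\mathfrak C^{\rm stretch})^{-1}\mathcal M^{\rm stretch}\Xi_\eps,\\
\mathcal R^{\rm bend}_\eps&=(\mathcal M^{\rm bend}_\eps)^*(\eps^{2-\gamma}\mathcal A^{\rm bend}+I)^{-1}\mathcal M^{\rm bend}_\eps\Xi_\eps .
\end{align*}
The following is \cite[Theorem 2.2]{CVZ}. Recall that $C$ does not depend on $\eps,\gamma,\delta$.

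\begin{theorem}[$L^2\to L^2$ estimate]\label{thm_L2}
For all $\eps>0$ and $i=1,2,3$,
\begin{equation}\label{L2gen}
\|P_i(\mathcal R_\eps-\mathcal R^{\rm rod}_\eps)\|_{L^2\to L^2}\le C\tau_i .
\end{equation}
If Assumption \ref{ass} holds, then also
\begin{align}
\|\mathcal R_\eps-\mathcal R^{\rm stretch}_\eps\|_{\Ls\to L^2}&\le C\tau^2,\label{L2str}\\
\|P_i(\mathcal R_\eps-\mathcal R^{\rm bend}_\eps)S\|_{\Lb\to L^2}&\le C\kappa\tau_i .\label{L2bend}
\end{align}
\end{theorem}

\subsubsection{Estimates with correctors}

We view $N$ as a periodic $3\times4$ matrix function and define a $4\times4$ matrix $\mathbb B$ by
\begin{equation}\label{Bdef}
\mathbb Bk\cdot\overline l=\langle XNk,\Sigma l\rangle-\langle\Sigma k,XNl\rangle .
\end{equation}
The two correctors are
\[
\mathcal K_\eps=\eps N(\widehat x,x_3/\eps)\,\mathcal D_\eps\mathcal G_\eps,\qquad
\widetilde{\mathcal K}_\eps=\mathcal K_\eps^*-\eps^{1-\gamma}(\mathcal D_\eps\mathcal G_\eps)^*\,\mathbb B\,\partial_3\,\mathcal D_\eps\mathcal G_\eps .
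\]
The first is the corrector of \cite[Section 5.2]{CVZ}. Put $\mathcal Z_\eps=\mathcal R_\eps-\mathcal R^{\rm rod}_\eps-\mathcal K_\eps$. Under Assumption \ref{ass}, the operator $\mathcal R^{\rm rod}_\eps$ equals $\mathcal R^{\rm bend}_\eps$ on $\Lb$ and $\mathcal R^{\rm stretch}_\eps$ on $\Ls$ (Lemma \ref{lem_sym}), so one notation serves all cases.

\begin{theorem}[$L^2\to H^1$ estimate]\label{thm_H1}
Let $0<\eps\le1$ and $\mu=\max\{1,\tau/\eps\}$. For $i=1,2,3$,
\begin{equation}\label{H1gen}
\|P_i\mathcal Z_\eps\|_{L^2\to H^1}\le C\mu\tau_i .
\end{equation}
If Assumption \ref{ass} holds, then also
\begin{equation}\label{H1sym}
\|\mathcal Z_\eps\|_{\Ls\to H^1}\le C\max\{\tau^2,\tau^4/\eps\},\qquad
\|P_i\mathcal Z_\eps S\|_{\Lb\to H^1}\le C\kappa\mu\tau_i .
\end{equation}
\end{theorem}

\begin{remark}\label{rem_H1}
The rates \eqref{H1sym} are those of \cite[Theorem 2.3]{CVZ}. So is \eqref{H1gen} when $\gamma\ge2$, since then $\mu=1$. For $\gamma<2$, the bound \eqref{H1gen} is stated in \cite{CVZ} without the factor $\mu$, and in that form it is false. We show this in Section \ref{app_example}, where we also explain why $\eps$ must be bounded above.
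\end{remark}

\begin{theorem}[Higher-order $L^2\to L^2$ estimate]\label{thm_high}
For all $\eps>0$ and $i=1,2,3$,
\[
\|P_i(\mathcal Z_\eps-\widetilde{\mathcal K}_\eps)\|_{L^2\to L^2}\le C\tau\tau_i,\qquad
\|P_i(\mathcal Z_\eps-\widetilde{\mathcal K}_\eps)S\|_{L^2\to L^2}\le C\kappa\tau\tau_i .
\]
If Assumption \ref{ass} holds, then also $\|\mathcal Z_\eps-\widetilde{\mathcal K}_\eps\|_{\Ls\to L^2}\le C\tau^4$.
\end{theorem}

\begin{remark}\label{rem_high}
These are the rates of \cite[Theorem 2.4]{CVZ}, where the bound involving $S$ is given only on $\Lb$, under Assumption \ref{ass}. The second correctors of \cite{CVZ} come from an iterative procedure, and the one for a general tensor is defined only by analogy. Our $\widetilde{\mathcal K}_\eps$ is a closed formula with the two-term structure described in \cite[Section 5.3]{CVZ}. We do not claim that it agrees with those correctors term by term.
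\end{remark}

\subsection{The method and its relation to earlier work}

After the Gelfand transform, the proof in \cite{CVZ} separates the eigenvalues of orders $\chi^4$ and $\chi^2$, where $\chi$ is the quasimomentum. It constructs four iterated expansions of rescaled resolvents, two with symmetries and two without, and returns to the parameter $\eps$ by contour integration. Here we keep $\eps$ in the equation and argue as follows.
\begin{itemize}
\item Every displacement splits into a Bernoulli--Navier part and a remainder controlled by the strain (Lemma \ref{lem_korn}).
\item We insert the first-order approximation into the equation and split the \emph{test function} in this way. The cell problem and the homogenised equation cancel the leading terms. What is left is $O(\tau)$, and it is $O(\tau^2)$ if the transverse load has zero mean (Proposition \ref{prop_energy}).
\item Longitudinal loads are of the latter kind. By self-adjointness, the better rate for longitudinal loads becomes a better rate for the longitudinal displacement.
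\end{itemize}

The fibre formulation and the $\chi$-dependent Bernoulli--Navier fields are taken from \cite{CVZ}. Lemma \ref{lem_korn} combines their Korn-type inequality and their positivity result for $\A^{\rm rod}$, with a different proof. The splitting is akin to Griso's decomposition of rod displacements \cite{Griso}. Estimating the residual of a first-order approximation is a standard idea, cf.\ \cite{ZP}, and fibrewise variational estimates are used systematically in \cite{CKS}. Theorem \ref{thm_high} is proved by the Aubin--Nitsche duality argument. Related derivations of second-order approximations are in \cite{Senik,Pastukhova}, and the three-term shape of $\mathcal K_\eps+\widetilde{\mathcal K}_\eps$ goes back to \cite{BS2}. No result of these papers is used below.

\subsection{Gelfand transform}

The transform
\[
(\mathfrak G_\eps u)(\widehat x,y,\chi)=\sqrt{\frac{\eps}{2\pi}}\sum_{j\in\mathbb Z}{\rm e}^{-\ii\chi(y+j)}u\bigl(\widehat x,\eps(y+j)\bigr)
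\]
is unitary from $L^2(\omega\times\R)$ onto $L^2((-\pi,\pi);L^2(Q))$. It maps $H^1(\omega\times\R;\C^3)$ onto $L^2((-\pi,\pi);H^1_\#)$ and turns $\eps\partial_3$ into $\partial_y+\ii\chi$. Up to a constant factor, the $j$-th Fourier coefficient of $\mathfrak G_\eps u$ in $y$ is the Fourier transform of $u$ at $\theta=(\chi+2\pi j)/\eps$. Hence $\Xi_\eps$ becomes averaging over $Y$, and on its range $\eps\partial_3$ becomes $\ii\chi$.

For $\chi\in[-\pi,\pi]$ put $\sg_\chi=\sym\nabla+\ii\chi X$ and
\[
b(u,\psi)=\tau^{-4}\langle\A\sg_\chi u,\sg_\chi\psi\rangle+\langle u,\psi\rangle,\qquad \|u\|_b=b(u,u)^{1/2}.
\]
Since $\tau^4=\eps^{\gamma+2}$, the fibre $R$ of $\mathcal R_\eps$ is determined by
\begin{equation}\label{exact}
Rf\in H^1_\#,\qquad b(Rf,\psi)=\langle f,\psi\rangle\qquad\forall\,\psi\in H^1_\#.
\end{equation}
On the range of $\Xi_\eps$, the operators $\eps\mathcal D_\eps$ and $(\mathcal M^{\rm rod}_\eps)^*$ become the matrix $D_\chi$ and the map $E_\chi:\C^4\to L^2(Q;\C^3)$ given by
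\[
D_\chi=\diag(-\chi^2,-\chi^2,\ii\chi,\ii\chi),\qquad
E_\chi m=\bigl(m_1+x_2m_3,\ m_2-x_1m_3,\ m_4-\ii\chi\,\widehat x\cdot\widehat m\bigr)^\top,
\]
and $\mathcal M^{\rm rod}_\eps\Xi_\eps$ becomes $E_\chi^*$. The fibres of $\mathcal G_\eps$, $\mathcal R^{\rm rod}_\eps$, $\mathcal K_\eps$, $\widetilde{\mathcal K}_\eps$, $\mathcal Z_\eps$ are therefore
\begin{equation}\label{fibres}
\begin{gathered}
G=\bigl(\tau^{-4}D_\chi^*\A^{\rm rod}D_\chi+\mathfrak C\bigr)^{-1}E_\chi^*,\qquad R^0=E_\chi G,\qquad K=ND_\chi G,\\
\widetilde K=K^*-\ii\chi\tau^{-4}(D_\chi G)^*\,\mathbb B\,D_\chi G,\qquad Z=R-R^0-K .
\end{gathered}
\end{equation}
It suffices to estimate these uniformly in $\chi$. Note that $R$ and $R^0$ are self-adjoint.

\section{Auxiliary results and apriori bounds}\label{sec_aux}

\subsection{A Korn-type inequality}\label{sec_korn}

Direct computation, using \eqref{moments} for the second identity, gives
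\begin{equation}\label{alg}
\sg_\chi E_\chi m=JD_\chi m,\qquad E_0^*E_\chi=\mathfrak C .
\end{equation}
Moreover, $H=H^1_\#\cap\ker E_0^*$. Hence each $\psi\in H^1_\#$ has a unique decomposition
\begin{equation}\label{split}
\psi=E_\chi m+v,\qquad m\in\C^4,\quad v\in H,
\end{equation}
namely the one with $m=\mathfrak C^{-1}E_0^*\psi$.

\begin{lemma}\label{lem_korn}
For all $\chi\in[-\pi,\pi]$, $k\in\C^4$ and $v\in H$,
\[
|k|+\|v\|_{H^1}\le C\|Jk+\sg_\chi v\| .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\chi_j,k_j,v_j$ with $|k_j|+\|v_j\|_{H^1}=1$ and $Jk_j+\sg_{\chi_j}v_j\to0$ in $L^2$. By Rellich's theorem we may assume that $\chi_j\to\chi$, $k_j\to k$, and $v_j\to v$ in $L^2$. Then $\sym\nabla v_j$ converges in $L^2$, so $v_j\to v$ in $H^1$ by Korn's inequality \eqref{korn2}. Thus
\[
v\in H,\qquad |k|+\|v\|_{H^1}=1,\qquad Jk+\sg_\chi v=0 .
\]

If $\chi\ne0$, put $m=D_\chi^{-1}k$. If $\chi=0$, average the last equation over $Y$. Its $(3,3)$ entry gives $k_1=k_2=k_4=0$. Its $(1,3)$ and $(2,3)$ entries say that $k_3(-x_2,x_1)$ is the gradient of $\int_Yv_3\,dy$, and taking the curl gives $k_3=0$. In this case put $m=0$.

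In both cases $k=D_\chi m$, so $u=E_\chi m+v$ satisfies $\sg_\chi u=0$. Extending $u$ periodically, we see that ${\rm e}^{\ii\chi y}u$ is an infinitesimal rigid motion of $\omega\times\R$. It is affine and has periodic modulus, so it does not depend on $y$; that is, ${\rm e}^{\ii\chi y}u\in E_0\C^4$. If $\chi\neq0$, the periodicity of $u$ forces $u=0$. If $\chi=0$, then $u=v\in H\cap E_0\C^4=\{0\}$. By the uniqueness in \eqref{split}, $m=0$ and $v=0$, which is a contradiction.
\end{proof}

Take $\chi=0$ in the lemma. By the Lax--Milgram theorem, the cell problem with test functions in $H$ has a unique solution $Nk\in H$, and $\|Nk\|_{H^1}+\|\Sigma k\|\le C|k|$. All test functions in $H^1_\#$ are then admissible, by \eqref{split} and $\sym\nabla E_0=0$. Choosing $v=Nl$ in \eqref{cell} shows that the real matrix $\A^{\rm rod}$ is symmetric, and the lemma gives $\A^{\rm rod}k\cdot\overline k\ge c|k|^2$.

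The counterpart of $\|\cdot\|_b$ on $\C^4$ is the norm
\[
[m]=\tau^{-2}|D_\chi m|+|m| .
\]
By \eqref{alg} and Lemma \ref{lem_korn}, the decomposition \eqref{split} satisfies
\begin{equation}\label{korn}
[m]+\tau^{-2}\|v\|_{H^1}\le C\bigl(\tau^{-2}\|\sg_\chi\psi\|+\|\psi\|\bigr)\le C\|\psi\|_b .
\end{equation}
The two rates $\tau$ and $\tau^2$ come from the elementary inequalities
\begin{equation}\label{interp}
\chi^2|\widehat m|+|\chi|\bigl(|m_3|+|m_4|\bigr)\le2\tau^2[m],\qquad
|\chi||\widehat m|=\bigl(\chi^2|\widehat m|\bigr)^{1/2}|\widehat m|^{1/2}\le\tau[m].
\end{equation}

\subsection{Bounds for the homogenised solution}

For $f\in L^2(Q;\C^3)$ define
\[
\rho(f)=\tau\Bigl|\int_Q\widehat f\,\Bigr|+\tau^2\|f\| .
\]

\begin{lemma}\label{lem_apriori}
Let $n=Gf$ and $k=D_\chi n$. Then
\[
|k|\le C\tau^2\|f\|,\qquad |\chi|\,[n]\le C\rho(f).
\]
If $n_3=n_4=0$, then also $|k|\le C\tau\rho(f)$.
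\end{lemma}

\begin{proof}
By the definition of $G$,
\begin{equation}\label{hom}
\tau^{-4}\A^{\rm rod}k\cdot\overline{D_\chi m}+\mathfrak Cn\cdot\overline m=\langle f,E_\chi m\rangle\qquad\forall\,m\in\C^4 .
\end{equation}
Taking $m=n$ gives
\[
c\,[n]^2\le\Bigl|\int_Q\widehat f\,\Bigr|\,|\widehat n|+\|f\|\bigl(|\chi||\widehat n|+|n_3|+|n_4|\bigr).
\]
The right-hand side is at most $C\|f\|[n]$. By \eqref{interp}, its product with $|\chi|$ is at most $2\rho(f)[n]$. If $n_3=n_4=0$, it is at most $\tau^{-1}\rho(f)[n]$, again by \eqref{interp}. Since $|k|\le\tau^2[n]$, these three bounds give the three claims.
\end{proof}

\subsection{Invariant subspaces}

We use the notation $\Lb$, $\Ls$ on $Q$ as well. The Gelfand transform preserves parity in $\widehat x$.

\begin{lemma}\label{lem_sym}
Let Assumption \ref{ass} hold. Then $R,R^0,K,\widetilde K$ leave $\Lb$ and $\Ls$ invariant. The maps $E_\chi^*$ and $G$ send $\Lb$ into $\C^2\times\{0\}$ and $\Ls$ into $\{0\}\times\C^2$. Moreover, $\mathcal R^{\rm rod}_\eps=\mathcal R^{\rm bend}_\eps$ on $\Lb$ and $\mathcal R^{\rm rod}_\eps=\mathcal R^{\rm stretch}_\eps$ on $\Ls$.
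\end{lemma}

\begin{proof}
Let $T=\diag(-1,-1,1)$ and $T'=\diag(-1,-1,1,1)$. Define a unitary involution $U$ on vector fields and on matrix fields by
\[
(Uu)(\widehat x,y)=Tu(-\widehat x,y),\qquad (U\xi)(\widehat x,y)=T\xi(-\widehat x,y)T .
\]
Then $\Lb=\ker(U+I)$ and $\Ls=\ker(U-I)$. The map $U$ preserves $H$, commutes with $\sym\nabla$ and $X$, and satisfies $UE_\chi=E_\chi T'$ and $UJ=JT'$. It also commutes with $\A$, because the entries of $\A$ with an odd number of indices equal to $3$ vanish.

Uniqueness in \eqref{exact} and in the cell problem gives $UR=RU$ and $UN=NT'$. Thus $U\Sigma=\Sigma T'$, and $T'$ commutes with $\A^{\rm rod}$ and $\mathbb B$. In particular, $\A^{\rm rod}=\diag(\A^{\rm bend},\A^{\rm stretch})$. All the claims now follow from \eqref{fibres}.
\end{proof}

\section{Energy estimate for the fibre resolvents}\label{sec_energy}

\begin{proposition}\label{prop_energy}
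For all $\tau>0$, $\chi\in[-\pi,\pi]$ and $f\in L^2(Q;\C^3)$,
\[
\|Zf\|_b\le C\rho(f).
\]
\end{proposition}

\begin{proof}
Let $n=Gf$ and $k=D_\chi n$. Then $Zf=Rf-\phi$, where
\begin{equation}\label{phi}
\phi=E_\chi n+Nk=E_0n+w,\qquad w=Nk-\ii\chi(\widehat x\cdot\widehat n)e_3\in H .
\end{equation}
Lemma \ref{lem_apriori} gives
\begin{equation}\label{small}
\tau^{-2}|\chi||k|+\|w\|\le C\rho(f).
\end{equation}
Take any $\psi\in H^1_\#$ and write $\psi=E_\chi m+v$ as in \eqref{split}. By \eqref{alg},
\begin{equation}\label{stress}
\A\sg_\chi\phi=\Sigma k+\ii\chi\A XNk,\qquad
\sg_\chi\psi=(JD_\chi m+\sym\nabla v)+\ii\chi Xv .
\end{equation}
Using \eqref{cell} and $E_0^*\psi=\mathfrak Cm$, we obtain
\begin{align*}
\langle\A\sg_\chi\phi,\sg_\chi\psi\rangle&=\A^{\rm rod}k\cdot\overline{D_\chi m}
+\ii\chi\bigl(\langle\A XNk,\sg_\chi\psi\rangle-\langle\Sigma k,Xv\rangle\bigr),\\
\langle\phi,\psi\rangle&=\mathfrak Cn\cdot\overline m+\langle w,\psi\rangle .
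\end{align*}
By \eqref{hom}, the first terms on the two right-hand sides together contribute $\langle f,E_\chi m\rangle$ to $b(\phi,\psi)$. Subtracting $b(\phi,\psi)$ from \eqref{exact} therefore leaves
\begin{equation}\label{residual}
b(Zf,\psi)=\langle f,v\rangle-\langle w,\psi\rangle
-\ii\chi\tau^{-4}\bigl(\langle\A XNk,\sg_\chi\psi\rangle-\langle\Sigma k,Xv\rangle\bigr).
\end{equation}
By \eqref{korn}, $\|v\|+\|\sg_\chi\psi\|\le C\tau^2\|\psi\|_b$. Together with \eqref{small}, this yields
\[
|b(Zf,\psi)|\le C\bigl(\tau^2\|f\|+\|w\|+\tau^{-2}|\chi||k|\bigr)\|\psi\|_b\le C\rho(f)\|\psi\|_b .
\]
It remains to take $\psi=Zf$.
\end{proof}

\section{Norm-resolvent estimates}\label{sec_proofs}

If $\eps\ge1$, then $\tau\ge1$, and $R$, $S$ and all the operators \eqref{fibres} have norm at most $C$. Theorems \ref{thm_L2} and \ref{thm_high} are then trivial. From now on let $\eps\le1$, so that $\tau\le1$. The definition of $\rho$ gives
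\begin{equation}\label{rho}
\rho(f)\le2\tau\|f\|,\qquad \rho(Sf)\le2\kappa\tau\|f\|,\qquad
\rho(f)=\tau^2\|f\|\quad\text{if $f=P_3f$ or $f\in\Ls$}.
\end{equation}
We write $z=Zf=E_\chi m+v$ as in \eqref{split}. By \eqref{korn} and Proposition \ref{prop_energy},
\begin{equation}\label{zparts}
[m]+\tau^{-2}\|v\|_{H^1}\le C\rho(f).
\end{equation}

\subsection{\texorpdfstring{$L^2\to L^2$}{L2 to L2} estimates}

\begin{proof}[Proof of Theorem \ref{thm_L2}]
Lemma \ref{lem_apriori} gives $\|Kf\|\le C\tau^2\|f\|$. Hence, by Proposition \ref{prop_energy},
\begin{equation}\label{basic}
\|(R-R^0)f\|\le\|z\|+\|Kf\|\le C\rho(f).
\end{equation}
By \eqref{rho}, the operator norms satisfy $\|R-R^0\|\le C\tau$ and $\|(R-R^0)P_3\|\le C\tau^2$. Since $R-R^0$ is self-adjoint, also $\|P_3(R-R^0)\|\le C\tau^2$. This proves \eqref{L2gen}.

Now let Assumption \ref{ass} hold, and note that $S$ preserves $\Lb$. Lemma \ref{lem_sym}, \eqref{basic} and \eqref{rho} give \eqref{L2str}, and also \eqref{L2bend} for $i=1,2$. For $i=3$, let $f\in\Lb$. By Lemma \ref{lem_sym}, the last two components of both $m$ and $Gf$ vanish. So \eqref{interp}, \eqref{zparts} and the last claim of Lemma \ref{lem_apriori} give
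\begin{equation}\label{z3}
\|z_3\|\le C|\chi||\widehat m|+\|v\|\le C\tau\rho(f),\qquad \|Kf\|\le C\tau\rho(f).
\end{equation}
Thus $\|P_3(R-R^0)f\|\le C\tau\rho(f)$. Replacing $f$ by $Sf$ and using \eqref{rho} completes the proof.
\end{proof}

\subsection{\texorpdfstring{$L^2\to H^1$}{L2 to H1} estimates}

\begin{proof}[Proof of Theorem \ref{thm_H1}]
On a fibre, the norm of $H^1(\omega\times\R)$ corresponds, up to absolute constants, to
$\|z\|+\|\nabla_{\widehat x}z\|+\eps^{-1}\|(\partial_y+\ii\chi)z\|$. From \eqref{zparts}, \eqref{interp} and Proposition \ref{prop_energy} we read off
\begin{align*}
\|z\|+\|\nabla_{\widehat x}z\|&\le C\bigl(|m|+\|v\|_{H^1}\bigr)\le C\rho(f),\\
\|(\partial_y+\ii\chi)z\|&\le C\bigl(|\chi||m|+\|v\|_{H^1}\bigr)\le C\tau\rho(f),\\
\|\nabla_{\widehat x}z_3\|&\le C\bigl(|\chi||\widehat m|+\|v\|_{H^1}\bigr)\le C\tau\rho(f),\\
\|(\partial_y+\ii\chi)z_3\|&\le\|\sg_\chi z\|\le C\tau^2\rho(f).
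\end{align*}
The preceding proof also gives $\|z_3\|\le\|P_3(R-R^0)f\|+\|Kf\|\le C\tau^2\|f\|$. With \eqref{rho}, this proves \eqref{H1gen}.

For the bending estimate, bound $\|z_3\|$ by \eqref{z3} instead and replace $f$ by $Sf$. If $f\in\Ls$, then $\widehat m=0$, so the bound in the second line improves to $C\tau^2\rho(f)$. As $\rho(f)=\tau^2\|f\|$ in this case, the stretching estimate follows.
\end{proof}

\subsection{Higher-order \texorpdfstring{$L^2\to L^2$}{L2 to L2} estimates}

\begin{proof}[Proof of Theorem \ref{thm_high}]
Let $g$ be a second load, and let $n',k',\phi',w'$ be the objects in \eqref{phi} built from $g$. By \eqref{exact},
\[
\langle Zf,g\rangle=b(Zf,Rg)=b(Zf,Zg)+b(Zf,\phi').
\]
We evaluate the last term by \eqref{residual} with $\psi=\phi'$, whose component in $H$ is $Nk'=Kg$. Since $w\in H$, we have $\langle w,\phi'\rangle=\langle w,w'\rangle$. By \eqref{stress},
\[
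\langle\A XNk,\sg_\chi\phi'\rangle=\langle XNk,\Sigma k'\rangle-\ii\chi\langle\A XNk,XNk'\rangle .
\]
Recalling \eqref{Bdef}, we obtain
\[
b(Zf,\phi')=\langle f,Kg\rangle-\ii\chi\tau^{-4}\,\mathbb Bk\cdot\overline{k'}
-\langle w,w'\rangle-\chi^2\tau^{-4}\langle\A XNk,XNk'\rangle .
\]
The first two terms equal $\langle\widetilde Kf,g\rangle$. We bound the last two by \eqref{small}, and $b(Zf,Zg)$ by Proposition \ref{prop_energy}. This gives
\[
|\langle(Z-\widetilde K)f,g\rangle|\le C\rho(f)\rho(g).
\]
The first two estimates follow from \eqref{rho}, which includes $\rho(P_ig)\le2\tau_i\|g\|$. For the third, Lemma \ref{lem_sym} allows us to take both $f$ and $g$ in $\Ls$.
\end{proof}

\section{Appendix}

\subsection{The restrictions in Theorem \ref{thm_H1}}\label{app_example}

\begin{proposition}
There is a constant tensor $\A$ such that, for every $\gamma>-2$ and all small $\eps$,
\[
\|P_3\mathcal Z_\eps\|_{L^2\to H^1}\ge c\tau^3/\eps .
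\]
In particular, this norm is not $O(\tau^2)$ when $\gamma<2$.
\end{proposition}

\begin{proof}
Define $\A$ by the positive definite form $\A^{-1}\sigma:\sigma=|\sigma|^2+2\sigma_{13}\sigma_{33}$ on real symmetric matrices. Then
\begin{equation}\label{compliance}
\xi_{33}=(\A\xi)_{13}+(\A\xi)_{33}\qquad\text{for all symmetric }\xi .
\end{equation}
On a fibre take $f=e_1$, and let $n=Gf$, $k=D_\chi n$, $u=Rf$ and $z=Zf$.

Choosing $l=(0,0,0,1)^\top$ and $v=x_1e_3$ in \eqref{cell}, and using \eqref{compliance}, we get
\[
(\A^{\rm rod}k)_4=\int_Q(Jk+\sym\nabla Nk)_{33}=k_4 .
\]
The fourth equation of \eqref{hom} thus reads $(\tau^{-4}\chi^2+1)n_4=0$. Hence $n_4=0$, and $\int_Qz_3=\int_Qu_3$ because $Kf\in H$.

Choosing $\psi=e_1+e_3$ in \eqref{exact}, and using \eqref{compliance} again, we get
\[
(\tau^{-4}\chi^2+1)\int_Qu_3=1-\int_Qu_1 .
\]
Since $\|u\|_b\le\|f\|=1$, \eqref{korn} gives $\chi^2|\int_Qu_1|\le C\tau^2$. Fix $L$ so large that $|\int_Qu_1|\le1/2$ for $\chi\ge L\tau$, and let $\eps\le1$ be so small that $2L\tau<\pi$. For $\chi\in[L\tau,2L\tau]$ we obtain $|\int_Qz_3|\ge c\tau^2$, and therefore
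\[
\|(\partial_y+\ii\chi)z_3\|\ge\chi\Bigl|\int_Qz_3\Bigr|\ge c\tau^3 .
\]
The load whose Gelfand transform is $e_1$ for these $\chi$, and zero otherwise, proves the claim.
\end{proof}

The bound \eqref{H1gen} also fails as $\eps\to\infty$. Take a constant tensor, a non-zero $\eta\in C_c^\infty(\omega)$, and $u=\eta(\widehat x)\cos(\tau^2x_1)e_1$. For large $\tau$ and every $\chi$ we have $u=Rf$ with $\|f\|\le C$. Then $\|(R^0+K)f\|_{H^1}\le C$, whereas $\|\partial_1u_1\|\ge c\tau^2$, and $\mu\tau=o(\tau^2)$.

\subsection{Korn's inequality}

We have used two classical facts of linear elasticity, see \cite[Chapter I, \S2]{OSY}. First, on a bounded Lipschitz domain $\Omega\subset\R^3$,
\begin{equation}\label{korn2}
\|u\|_{H^1(\Omega)}\le C(\Omega)\bigl(\|\sym\nabla u\|_{L^2(\Omega)}+\|u\|_{L^2(\Omega)}\bigr)\qquad\forall\,u\in H^1(\Omega;\C^3).
\end{equation}
Second, an $H^1_{\rm loc}$ field with $\sym\nabla u=0$ on a connected open set is an infinitesimal rigid motion, that is, $u(x)=a+Wx$ with a constant vector $a$ and a constant matrix $W=-W^\top$.

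\end{document}
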